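# Twist interpolation and the complexity of quantum knot polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry the eigenvalue-lattice method of Cai and Maran from planar graph homomorphisms to Reshetikhin–Turaev invariants. It deforms a full twist into a family of operators, and it still works when all quantum dimensions vanish. We obtain a dichotomy, at generic algebraic parameters, for the invariants of simple Lie algebras, the invariants of unrolled quantum groups, and the Links–Gould invariants $LG^{m,n}$. The Alexander polynomial is computable in polynomial time, and every other invariant in these families is #P-hard on knots. For simple Lie algebras we also prove an optimal $2^{\Omega(\sqrt n)}$ lower bound under #ETH.

## 1 Introduction

Let $V$ be a simple module over a quantum group. The braiding of $V\otimes V$ makes the braid group $B_N$ act on $V^{\otimes N}$. If a knot $K$ is the closure of $\beta\in B_N$, then closing all strands of $\beta$ but one gives a scalar. After a framing correction this is a knot invariant $J_V(K)$ [RT]. In a basis it is a partition function: we label the edges of a diagram, multiply one entry of the $R$-matrix for each crossing, and sum. The Alexander, Jones and colored Jones polynomials arise this way, as do the Akutsu–Deguchi–Ohtsuki (ADO) and Links–Gould polynomials [ADO, LG].

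With its parameters fixed, each $V$ gives a problem $\mathrm{KNOT}(V)$: compute $J_V(K)$ from a diagram of $K$. We write $\mathrm{LINK}(V)$ when links are allowed. Jaeger, Vertigan and Welsh [JVW] proved that the Jones polynomial of links is #P-hard at all but eight points. Vertigan treated the HOMFLYPT and Kauffman polynomials (see [We, §6.3]), which cover the vector representations of the classical Lie algebras. Kuperberg [Ku] proved that the Jones polynomial is hard even to approximate at most roots of unity. Kuperberg and Samperton [KS] proved hardness for knot colorings by nonabelian simple groups. For closed 3-manifolds and a fixed modular fusion category, Bridges and Samperton [BS] conjectured a dichotomy, and Galindo [Ga] proved it.

On the algorithmic side, the Alexander polynomial is a determinant. For an arbitrary $R$-matrix, tensor contraction takes time $2^{O(\sqrt n)}$ on a diagram with $n$ crossings [Ma, Li]. This raises the question of whether any quantum knot polynomial other than Alexander's is easy.

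We know of no earlier answer for general representations, and there are two obstacles. First, the proof in [JVW] passes to the Tutte polynomial through a skein relation that most representations do not have. Second, the ADO and Links–Gould modules have quantum dimension zero, and their categories are not semisimple. For the ADO polynomials of orders 3 and 4, the Jones values that they specialize to are among the eight easy points.

Our method comes from Cai and Maran [CM], who developed it for planar graph homomorphisms. (That classification has since been completed for nonnegative weights [LM, CT].) They replace the powers of a gadget by any operator whose eigenvalues satisfy the same lattice of multiplicative relations. This produces an analytic family, and they read off hardness from members near a degenerate point.

Our gadget is the full twist, whose eigenvalue lattice is governed by the Casimir. For simple Lie algebras, a degenerate member of the resulting family cuts a band in two. When dimensions vanish we cannot cut. We use two commuting twists instead, to isolate a sector in which braiding sees only linking numbers. Interpolation by twisting goes back to [JVW]. Encoding an Ising model in linking numbers appears in [HNW], and cutting a band by a projection is standard in skein theory.

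We prove that the Alexander polynomial is the only tractable member of three large families (Theorem 8.1). In particular, $\mathrm{KNOT}(V)$ is #P-hard for every nontrivial irreducible representation of every simple Lie algebra, at every algebraic $q$ that is not a root of unity. It is also #P-hard for every ADO polynomial of order at least 3, at every algebraic point that is not a root of unity.

## 2 Preliminaries

### 2.1 Model of Computation

All parameters are fixed nonzero algebraic numbers, and arithmetic is exact in a fixed number field. The size of a diagram is its number of crossings and components. We write $\le$ for polynomial-time Turing reducibility. Numbers are *independent* if no nontrivial product of their integer powers is 1.

**Lemma 2.1.** Let $\Xi_1,\dots,\Xi_k$ be given finite sets of nonzero numbers, and let
$$F(p_1,\dots,p_k)=\sum_{x\in\Xi_1\times\dots\times\Xi_k}A(x)\,x_1^{p_1}\cdots x_k^{p_k}.$$
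Let each $p_i$ range over $|\Xi_i|$ consecutive integers. The values of $F$ on this grid determine $A$, in time polynomial in the size of the grid and the bit lengths.

*Proof.* Up to column scaling, the matrix of the system is a tensor product of invertible Vandermonde matrices. ∎

*Remark.* In our applications $x$ is a product of eigenvalues, and $A(x)$ collects all terms with that product. As in [CM], the multiplicative relations among the eigenvalues decide which terms can be separated.

### 2.2 Definitions

Cutting open an oriented link diagram colored by a simple module $V$ gives a scalar endomorphism of $V$. We multiply it by $\theta_V^{-\text{writhe}}$, where $\theta_V$ is the twist, and call the result $J_V$.

Let $\lambda$ be the highest weight of $V$. Let $\alpha_i$ be the simple roots and $Q_+$ their nonnegative integer span, and write $\eta\le\gamma$ if $\gamma-\eta\in Q_+$. For Lie algebras we normalize $\langle\alpha,\alpha\rangle=2$ on short roots. We fix a logarithm of $q$, so that $q^z$ is defined for complex $z$. We consider three families.

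**Family (I).** $V$ is a nontrivial finite-dimensional simple type 1 module over $U_q(\mathfrak g)$. Here $\mathfrak g$ is a simple Lie algebra and $q$ is not a root of unity.

**Family (II).** $V$ is a Verma module over the unrolled restricted quantum group of a simple Lie algebra $\mathfrak g$ at $q=e^{2\pi i/\ell}$. The order $r$ of $q^2$ is greater than, and prime to, the lacing number of $\mathfrak g$. The numbers $t_i=q^{-2\langle\lambda,\alpha_i\rangle}$ are independent.

For $\mathfrak{sl}_2$, Family (II) gives the ADO polynomial of order $r$. For $\mathfrak{sl}_3$ and $r=2$ it gives Harper's invariant [Ha].

**Family (III).** $V$ is a finite-dimensional simple module over $U_q(\mathfrak{gl}(m|n))$, with $m,n\ge1$. The numbers $q$ and $t=q^{-2\langle\lambda,\alpha_0\rangle}$ are independent, where $\alpha_0$ is the odd simple root.

If $\lambda$ is orthogonal to all even roots, we say that $V$ is in **Family (III$_0$)**. Then $J_V$ is $LG^{m,n}$ [DIL], and $LG^{2,1}$ is the Links–Gould polynomial.

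## 3 Reduction from Spin Systems

Let $S$ be a finite set with vertex weights $w$, and let $M$ be a symmetric matrix indexed by $S$. For a loopless multigraph $G$, put
$$Z_{w,M}(G)=\sum_{\sigma:V(G)\to S}\ \prod_{v}w(\sigma(v))\prod_{uv\in E(G)}M_{\sigma(u)\sigma(v)} .$$
A product of $e$ entries of $M$ takes only polynomially many values in $e$. We need two hardness criteria that allow complex weights.

**Lemma 3.1.** Suppose $0\in S$, $w(0)=1$ and $\sum_{i\ne0}w(i)=1$. Suppose $M_{0i}=1$ for all $i$, and $|M_{ij}|>1$ for all $i,j\neq0$. Then counting independent sets reduces to $Z_{w,M}$.

*Proof.* Replace every edge of $G$ by $p$ parallel edges. The partition function becomes $\sum_xA(x)x^p$, where $x$ is the product of the edge weights of an assignment $\sigma$ on $G$. Lemma 2.1 gives $A(1)$. We have $x=1$ exactly when $\{v:\sigma(v)\ne0\}$ is independent, and each independent set contributes total weight 1. ∎

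Counting independent sets is #P-hard [Va]. The second criterion uses a special case of the theorem of Bulatov and Grohe.

**Theorem 3.2** ([BG]). Let $B$ be a symmetric matrix with positive real algebraic entries and rank at least 2. Then $Z_{1,B}$ is #P-hard on multigraphs, with loops allowed.

**Lemma 3.3.** Suppose $|S|\ge2$ and $w(i)\neq0$ for all $i$. Suppose all diagonal entries of $M$ equal $m$, and $0<|M_{ij}|<|m|$ for $i\ne j$. Then $Z_{w,M}$ is #P-hard.

*Proof.* Given $G$, replace each vertex by a path of $k\ge2$ copies, with consecutive copies joined by $p$ parallel edges. Replace each edge $uv$ by $l$ parallel edges from the first copy of $u$ to the second copy of $v$. The result has no loops.

Fix $k$ and $l$, and interpolate in $p$. The relevant base is a product of $(k-1)|V(G)|$ entries of $M$. By comparing absolute values, it equals $m^{(k-1)|V(G)|}$ exactly when all copies of each vertex agree. Its coefficient is therefore
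$$\sum_{\sigma:V(G)\to S}a(\sigma)^k\,b(\sigma)^l,\qquad a(\sigma)=\prod_vw(\sigma(v)),\quad b(\sigma)=\prod_{uv}M_{\sigma(u)\sigma(v)} .$$
Interpolation in $(k,l)$ now gives the number of $\sigma$ with each value of $(a,b)$. So we can compute $\sum_\sigma|b(\sigma)|^2=Z_{1,B}(G)$, where $B_{ij}=|M_{ij}|^2$. This matrix is positive and has rank at least 2. ∎

## 4 Lattice on Twist Eigenvalues

In this section and the next, $V$ belongs to Family (I). We use these standard facts [Ja, RT].

- The category of finite-dimensional type 1 modules is semisimple and ribbon.
- Its simple objects $V_\mu$ have nonzero quantum dimensions $d_\mu$.
- For a suitable integer $D>0$ and $u=q^{1/D}$, the twist acts on $V_\mu$ by $u^{c(\mu)}$. Here $c(\mu)=D\langle\mu,\mu+2\rho\rangle$ is an integer, and it is positive unless $\mu=0$.
- Both $c$ and $d$ are invariant under duality.
- In $V_\mu\otimes V_\nu$, the summand $V_{\mu+\nu}$ occurs once and is the only summand on which $c$ is maximal.
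- If $\mu,\nu\neq0$, then $c(\mu+\nu)-c(\mu)-c(\nu)=2D\langle\mu,\nu\rangle>0$.

Since $u$ is not a root of unity, the multiplicative relations among twist eigenvalues are exactly the additive relations among the $c(\mu)$. So we may replace $u$ by a variable.

**Definition 4.1.** For a number $x$, let $\Theta_x$ be the natural endomorphism of the identity functor that acts on $V_\mu$ by $x^{c(\mu)}$, with $0^0=1$. A *boxed diagram* is a $V$-colored link diagram with some boxes. Each box lies across at most four parallel strands, of any orientations, and carries some $\Theta_x$.

*Remark.* $\Theta_0$ is the projection onto the trivial summands. On $V_\mu\otimes V_\mu^*$ it is $d_\mu^{-1}$ times a cap followed by a cup. Thus it cuts a band with sides colored $V_\mu$, at the cost of a factor $d_\mu^{-1}$.

**Lemma 4.2.** Fix algebraic numbers $x_1,\dots,x_k$, one of which is 0. Evaluating closed boxed diagrams with labels $\Theta_{x_1},\dots,\Theta_{x_k}$ reduces to $\mathrm{KNOT}(V)$.

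*Proof.* Suppose the link obtained by erasing the boxes has several components. Join them into a knot by oriented bands that pass over the rest of the diagram, and place a box $\Theta_0$ across each band. These boxes cut the bands, and the resulting stubs retract. So the value changes only by a known power of $d_\lambda$.

We may therefore assume that the underlying link is a knot. Regard the labels as variables. The value is a polynomial $P(x_1,\dots,x_k)$ whose degree is at most linear in the number of boxes.

The box $\Theta_{u^p}$ is the $p$-th power of the twist. It can be drawn as $p$ full twists of its strands, with $p$ kinks on each strand. This does not change how the strands are connected. Hence $P(u^{p_1},\dots,u^{p_k})$ is the value of a framed knot, which the oracle gives up to a known factor. The powers of $u$ are distinct, so Lemma 2.1 recovers $P$. ∎

## 5 Hardness for Simple Lie Algebras

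Write $Y=V\otimes V^*=\bigoplus_{\mu\in S}V_\mu^{\oplus m_\mu}$, with all $m_\mu\geq1$. Then $0\in S$, $m_0=1$ and $|S|\ge2$. For $x\ne0$ and any $y$, define
$$w_y(\mu)=m_\mu d_\mu\,y^{c(\mu)},\qquad
M(x)_{\mu\nu}=\frac{x^{-c(\mu)-c(\nu)}}{d_\mu d_\nu}\,\mathrm{Tr}_q\big(\Theta_x\mid V_\mu^*\otimes V_\nu\big),$$
where $\mathrm{Tr}_q$ is the quantum trace. The matrix $M(x)$ is symmetric, because $V_\mu^*\otimes V_\nu$ is dual to $V_\nu^*\otimes V_\mu$.

**Lemma 5.1.** For fixed algebraic $x\neq0$ and $y$, we have $Z_{w_y,M(x)}\le\mathrm{KNOT}(V)$.

*Proof.* A strand colored $Y$ is a pair of antiparallel $V$-strands. Draw one counterclockwise $Y$-colored circle for each vertex of $G$, along a horizontal line. Put a box $\Theta_y$ on each circle.

For each edge $vv'$, push a thin finger out of circle $v$ through the upper half-plane, until its tip runs alongside circle $v'$. Fingers may cross one another in any way. Then add the following boxes:

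- $\Theta_0$ across the two sides of the finger, just before its tip;
- $\Theta_x$ across the tip and the adjacent, antiparallel arc of circle $v'$;
- $\Theta_{1/x}$ on each of the circles $v$ and $v'$.

Each box meets at most four $V$-strands, so Lemma 4.2 computes the value of this diagram.

To identify the value, decompose $Y$ into simple summands on each circle. By naturality, the idempotents pass through all boxes and crossings. So the value is a sum over colorings $\sigma:V(G)\to S$, with multiplicity $\prod_vm_{\sigma(v)}$.

Consider an edge whose ends have colors $\mu$ and $\nu$. The box $\Theta_0$ detaches the tip as a small loop and gives a factor $d_\mu^{-1}$. This loop takes a partial trace of $\Theta_x$, which acts on the strand $V_\nu$ as the scalar $d_\nu^{-1}\mathrm{Tr}_q(\Theta_x\mid V_\mu^*\otimes V_\nu)$. Including the two boxes $\Theta_{1/x}$, the edge contributes $M(x)_{\mu\nu}$.

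The stubs now retract, leaving disjoint round circles. A circle colored $\mu$ contributes $d_\mu y^{c(\mu)}$. The total is $Z_{w_y,M(x)}(G)$. ∎

**Theorem 5.2.** If $V$ is in Family (I), then $\mathrm{KNOT}(V)$ is #P-hard.

*Proof.* We choose $x$ and $y$ so that Lemma 3.1 applies. Directly from the definitions, $M(x)_{0\nu}=1$ and $w_y(0)=1$.

Let $\mu,\nu\ne0$, and let $\mu^*$ be the highest weight of $V_\mu^*$. Then $M(x)_{\mu\nu}$ is a Laurent polynomial with leading term
$$\frac{d_{\mu^*+\nu}}{d_\mu d_\nu}\,x^{2D\langle\mu^*,\nu\rangle}.$$
The coefficient is nonzero and the exponent is positive. So for a large enough integer $x$, all these entries have absolute value greater than 1.

The polynomial $\sum_{\mu\ne0}w_y(\mu)$ in $y$ is not constant, since its leading term comes only from $\mu=\lambda+\lambda^*$. Choose an algebraic $y$ at which it equals 1. Lemmas 3.1 and 5.1 finish the proof. ∎

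Every box in this reduction has bounded width. Curticapean's block interpolation [Cu] therefore gives a sharp bound. We use the result of [DHMTW] that, under #ETH, independent sets in graphs with $e$ edges cannot be counted in time $2^{\varepsilon e}$ for some $\varepsilon>0$.

**Theorem 5.3.** Assume #ETH, and let $V$ be in Family (I). Then $\mathrm{KNOT}(V)$ cannot be solved in time $2^{o(\sqrt n)}$ on diagrams with $n$ crossings.

*Proof.* Fix $\varepsilon>0$, and let $G$ have $e$ edges and no isolated vertices. In Lemma 3.1, split the edges into groups of size $d$, and give each group its own exponent $p$. One group has at most $C_d=(d+1)^{|S|^2}$ distinct products. For a large constant $d$, Lemma 2.1 needs at most $C_d^{\lceil e/d\rceil}\le2^{\varepsilon e}$ graphs once $e$ is large. Each of them has $O(e)$ edges.

For each such graph, the diagram of Lemma 5.1 has $O(e)$ boxes and $O(e^2)$ crossings. Short bands below the circles join its components. In Lemma 4.2, split the boxes of each label into groups of size $d'$, with one variable for each group. Each variable has degree $O(d')$. For a large constant $d'$ we need at most $2^{\varepsilon e}$ knots, each still with $O(e^2)$ crossings.

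A $2^{o(\sqrt n)}$ algorithm would thus count independent sets in time $2^{C\varepsilon e+o(e)}$, with $C$ independent of $\varepsilon$. This contradicts #ETH. ∎

## 6 Highest Weight Vectors and Linking Numbers

Now let $V$ belong to Family (II) or (III). The unit is no longer a direct summand of $V\otimes V^*$, so we work only with braids.

Let $\rho$ be $1-r$ times the Weyl vector in Family (II), and the graded Weyl vector in Family (III). Put $\{z\}=q^z-q^{-z}$. Let $H_N(\gamma)$ be the space of highest weight vectors of weight $N\lambda-\gamma$ in $V^{\otimes N}$. Let $v$ be the highest weight vector of $V$, taken to be even.

Independence of the parameters makes every weight $N\lambda-\gamma$ typical. The following is then known. See [CGP, GP2, Ru] for Family (II), [Zh, GP1, DIL] for Family (III), and [GPT, GKP] for modified traces.

**Theorem 6.1.**

(a) $V^{\otimes N}$ is a direct sum of simple Verma modules in Family (II), and of simple Kac modules in Family (III). Hence $\mathrm{End}(V^{\otimes N})=\bigoplus_\gamma\mathrm{End}\,H_N(\gamma)$.

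(b) If $a$ and $a'$ are highest weight vectors of weights $\mu$ and $\mu'$, the braiding sends $a\otimes a'$ to $\pm q^{\langle\mu,\mu'\rangle}a'\otimes a$, with the Koszul sign. The twist acts on the simple module of highest weight $\mu$ by $q^{\langle\mu,\mu+2\rho\rangle}$.

(c) Closing the last $N-1$ strands of $f\in\mathrm{End}(V^{\otimes N})$ gives the scalar
$$\tau(f)=\sum_\gamma D_N(\gamma)\,\mathrm{Tr}\big(f\mid H_N(\gamma)\big),\qquad D_N(\gamma)=\pm\frac{\mathsf d(N\lambda-\gamma)}{\mathsf d(\lambda)} .$$
The sign is the parity of $H_N(\gamma)$. Up to a constant, the modified dimension $\mathsf d(\mu)$ in the two families is, respectively,
$$\prod_{\alpha>0}\frac{\{\langle\mu+\rho,\alpha\rangle\}}{\{r\langle\mu+\rho,\alpha\rangle\}}
\qquad\text{and}\qquad
\frac{\prod_{\alpha>0\text{ even}}\{\langle\mu+\rho,\alpha\rangle\}}{\prod_{\alpha>0\text{ odd}}\{\langle\mu+\rho,\alpha\rangle\}} .$$

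Only polynomially many $\gamma$ occur for a given $N$. For each of them, $D_N(\gamma)$ is nonzero and computable in polynomial time.

We rescale the braid generators $\sigma_i$ by $q^{-\langle\lambda,\lambda\rangle}$, so that they fix $v^{\otimes N}$. If $\beta$ closes to a knot, the oracle gives $\tau(\beta)$ up to a known power of $q^{2\langle\lambda,\rho\rangle}$. Define
$$t(\gamma)=q^{-2\langle\lambda,\gamma\rangle},\qquad \varphi(\gamma)=\langle\gamma,\gamma\rangle-2\langle\rho,\gamma\rangle,\qquad b(\gamma,\gamma')=q^{2\langle\gamma,\gamma'\rangle}.$$
By (b), the full twist of $B_N$ acts on $H_N(\gamma)$ by
$$\Delta_N(\gamma)=t(\gamma)^N q^{\varphi(\gamma)}. \tag{1}$$

We will use $N=3h$ strands, arranged in $h$ triples. The first two strands of a triple form a *pair*, and the third is a *spectator*. The pairs carry spins. The spectators serve to connect everything into a knot.

**Definition 6.2.** A *sector* is a tuple $(\gamma;\eta_1,\dots,\eta_h)$ with $H_{3h}(\gamma)\ne0$ and all $H_2(\eta_j)\ne0$. Its *signature* is $\big(\Delta_{3h}(\gamma),\prod_j\Delta_2(\eta_j)\big)$.

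Let $\Gamma$ be the monoid generated by linearly independent $\gamma_1,\dots,\gamma_k\in Q_+$. A sector is *saturated* if all $\eta_j\in\Gamma$ and $\gamma=\sum_j\eta_j$. We call $\Gamma$ *isolated* if, for every $h$, any sector with the signature of a saturated sector is itself saturated and has the same $\gamma$.

Let $\Gamma_2=\{\eta\in\Gamma:H_2(\eta)\ne0\}$, a finite set. For $\eta=\sum_i e_i\gamma_i$, write $s^\eta=\prod_is_i^{e_i}$. Let $P_\eta$ project $V\otimes V$ onto its summands of highest weight $2\lambda-\eta$.

The top weight space of the image of $P_\eta\otimes1$ is $H_2(\eta)\otimes v$. So for odd $p$ we may define
$$f_p(\eta)=\mathrm{Tr}\big((P_\eta\otimes1)\,\sigma_2^p\sigma_1\mid H_2(\eta)\otimes v\big).$$
Note that $f_p(0)=1$.

**Lemma 6.3.** Let $\Gamma$ be isolated. Fix an odd $p$ and algebraic $s_1,\dots,s_k$. Let $L$ be a symmetric $h\times h$ integer matrix, given in unary, with zero diagonal and zero row sums. Then computing
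$$\mathcal Z(L)=\sum_{\eta_1,\dots,\eta_h\in\Gamma_2}\ \prod_jf_p(\eta_j)\,s^{\eta_j}\prod_{j<j'}b(\eta_j,\eta_{j'})^{L_{jj'}}$$
reduces to $\mathrm{KNOT}(V)$.

*Proof.* We construct a braid, extract its saturated sectors, and evaluate them.

*The braid.* Let $\Lambda$ apply $\sigma_2^p\sigma_1$ to every triple. Let $g$ move all spectators to the right of all pairs, keeping each pair together. Let $\beta_L$ be the doubling of the pure braid $\prod_{j<j'}A_{jj'}^{L_{jj'}}$, where $A_{jj'}$ is the standard generator linking strands $j$ and $j'$. Let $\zeta$ be a braid that permutes the $h$ spectators cyclically. Put
$$\beta_0=g^{-1}(\beta_L\otimes\zeta)\,g,\qquad \beta=\beta_0\Lambda .$$
The permutation of $\Lambda$ consists of $h$ disjoint 3-cycles. That of $\beta_0$ is an $h$-cycle meeting each of them once. So $\beta$ closes to a knot.

*Extraction.* Let $T$ be the full twist on all strands, and let $T'$ apply $\sigma_1^2$ to every pair. Both are pure, so $\beta T^aT'^{a'}$ also closes to a knot. Write $P=\bigotimes_j(P_{\eta_j}\otimes1)$. By Theorem 6.1(c),
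$$\tau(\beta T^aT'^{a'})=\sum_{\text{sectors}}D_{3h}(\gamma)\,\mathrm{Tr}\big(\beta P\mid H_{3h}(\gamma)\big)\,\Delta_{3h}(\gamma)^a\Big(\prod_j\Delta_2(\eta_j)\Big)^{a'} .$$
There are polynomially many possible signatures, and Lemma 2.1 gives the total coefficient of each.

We can list the signatures of the saturated sectors with a given $\gamma$, by enumerating multisets of size $h$ from $\Gamma_2$. Since $\Gamma$ is isolated, adding their coefficients and dividing by $D_{3h}(\gamma)$ gives
$$\sum_{\substack{\eta_j\in\Gamma_2\\ \sum_j\eta_j=\gamma}}\mathrm{Tr}\big(\beta P\mid H_{3h}(\gamma)\big). \tag{2}$$

*Evaluation.* In a saturated sector, $3h\lambda-\gamma$ is the top weight of the image of $P$. Hence $P$ maps $H_{3h}(\gamma)$ onto
$$U=\bigotimes_j\big(H_2(\eta_j)\otimes v\big).$$
The braid $\beta_0$ moves pairs as whole blocks and returns each to its place, so it commutes with $P$.

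By Theorem 6.1(b), $\beta_0$ acts on $U$ by a scalar. The factors from $g$ and $g^{-1}$ cancel, and $\zeta$ fixes $v^{\otimes h}$. The Koszul signs cancel because $\beta_L$ is pure. A doubled generator $A_{jj'}$ has exponent sum 8, so it contributes
$$q^{2\langle2\lambda-\eta_j,\,2\lambda-\eta_{j'}\rangle-8\langle\lambda,\lambda\rangle}=t(\eta_j)^2\,t(\eta_{j'})^2\,b(\eta_j,\eta_{j'}).$$
The factors $t(\eta_j)$ cancel because $L$ has zero row sums.

Finally, $P\Lambda$ acts on $U$ as a tensor product, with trace $\prod_jf_p(\eta_j)$. So the summand in (2) is $\prod_jf_p(\eta_j)\prod_{j<j'}b(\eta_j,\eta_{j'})^{L_{jj'}}$. Multiplying (2) by $s^\gamma$ and summing over $\gamma$ gives $\mathcal Z(L)$. ∎

The parameters $s_i$ are now ours to choose. We take them near 0, where only first-order terms matter.

**Theorem 6.4.** Let $\Gamma$ be isolated, and assume the following.

1. For each $i$, $H_2(\gamma_i)\ne0$. The nonzero spaces $H_2(\eta)$ with $\eta\le\gamma_i$ are one-dimensional, and no two of the corresponding numbers $\Delta_2(\eta)$ have a root of unity as their ratio.
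2. Some $b(\gamma_i,\gamma_j)$ is different from 1.
3. Either all $b(\gamma_i,\gamma_j)$ are roots of unity, or $k=1$ and $\Gamma_2=\{0,\gamma_1\}$.

Then $\mathrm{KNOT}(V)$ is #P-hard.

*Proof.* We first choose $p$. Let $a$ span $H_2(\gamma_i)$. For $\eta\le\gamma_i$ with $H_2(\eta)\neq0$, let $\xi_\eta$ be the eigenvalue of $\sigma_1$ on $H_2(\eta)$, so that $\xi_\eta^2=\Delta_2(\eta)$.

By comparing weights, $(1\otimes P_\eta)(a\otimes v)=0$ unless $\eta\le\gamma_i$. Therefore
$$f_p(\gamma_i)=\xi_{\gamma_i}\sum_{\eta\le\gamma_i}e_\eta\,\xi_\eta^{\,p},$$
where $e_\eta$ is the coefficient of $a\otimes v$ in $(P_{\gamma_i}\otimes1)(1\otimes P_\eta)(a\otimes v)$. These coefficients sum to 1. By assumption 1, this is a nonzero, nondegenerate linear recurrence in $p$. The Skolem–Mahler–Lech theorem says that it has only finitely many zeros. Fix an odd $p$ with $f_p(\gamma_i)\neq0$ for all $i$.

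Given a graph $G$, add two vertices $z,z'$ for each edge $jj'$, and set
$$L_{jz}=L_{j'z'}=1,\qquad L_{j'z}=L_{jz'}=-1 .$$
Extend $L$ symmetrically, with all other entries zero. Its row sums vanish. Summing over the spins of $z$ and $z'$ gives $\mathcal Z(L)=Z_{w,M}(G)$ on the set $\Gamma_2$, where
$$w(\eta)=f_p(\eta)s^\eta,\qquad M_{\eta\eta'}=E(\eta-\eta')\,E(\eta'-\eta),\qquad E(\delta)=\sum_{\eta\in\Gamma_2}w(\eta)\,b(\delta,\eta).$$

Put $s_i=\varepsilon y_i/f_p(\gamma_i)$, with $\varepsilon>0$ rational. In the first case of assumption 3, take all $y_i=1$. In the second, let $y_1$ be the complex conjugate of $2-b_{11}-b_{11}^{-1}$, where $b_{11}=b(\gamma_1,\gamma_1)$. This is nonzero by assumption 2.

We have $E(\delta)=1+\varepsilon\sum_iy_i\,b(\delta,\gamma_i)+O(\varepsilon^2)$. Hence, for $\delta=\eta-\eta'$,
$$|E(0)^2|-|M_{\eta\eta'}|=\varepsilon\sum_i\mathrm{Re}\Big[y_i\big(2-b(\delta,\gamma_i)-b(\delta,\gamma_i)^{-1}\big)\Big]+O(\varepsilon^2). \tag{3}$$
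Write $\eta\sim\eta'$ if $b(\eta-\eta',\gamma_i)=1$ for all $i$. In both cases, the coefficient of $\varepsilon$ in (3) is positive unless $\eta\sim\eta'$.

The matrix $M$ depends only on equivalence classes, so we merge each class and add its weights. The class of 0 has weight $1+O(\varepsilon)$. By assumption 2, some $\gamma_i$ is not equivalent to 0. Its class has weight $\varepsilon\sum_{j:\gamma_j\sim\gamma_i}y_j+O(\varepsilon^2)$, and the sum here is nonzero.

Fix a small $\varepsilon$, and discard the classes of weight zero. At least two classes remain. On them, $M$ has constant diagonal $E(0)^2$, and its other entries are nonzero and smaller in absolute value. Lemmas 3.3 and 6.3 finish the proof. ∎

## 7 Families (II) and (III)

It remains to find an isolated monoid in each family.

### 7.1 Family (II)

**Theorem 7.1.** Let $V$ be in Family (II). Unless $\mathfrak g=\mathfrak{sl}_2$ and $r=2$, $\mathrm{KNOT}(V)$ is #P-hard.

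*Proof.* Take $\Gamma=Q_+$, generated by the simple roots. Every $q^{\varphi(\gamma)}$ is a root of unity, and the $t_i$ are independent. By (1), the first entry of a signature determines $\gamma$, and the second determines $\sum_j\eta_j$. So $\Gamma$ is isolated.

The weight $2\lambda-\alpha_i$ has multiplicity 2 in $V\otimes V$, and multiplicity 1 in the summand of highest weight $2\lambda$. Thus $\dim H_2(\alpha_i)=1$. The only $\eta\le\alpha_i$ in $Q_+$ are $0$ and $\alpha_i$, and $\Delta_2(\alpha_i)/\Delta_2(0)$ is $t_i^2$ times a root of unity. This gives assumption 1 of Theorem 6.4. Assumption 3 holds because $q$ is a root of unity.

For $\mathfrak{sl}_2$ we have $b(\alpha,\alpha)=q^4$, which differs from 1 when $r\geq3$. In higher rank, choose adjacent simple roots with $\langle\alpha_i,\alpha_j\rangle=-d$. Here $d$ is 1 or the lacing number, so $0<d<r$. Then $b(\alpha_i,\alpha_j)=q^{-2d}\neq1$, which gives assumption 2. ∎

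### 7.2 Family (III)

Use the standard weights $\epsilon_1,\dots,\epsilon_m$ of norm $1$ and $\delta_1,\dots,\delta_n$ of norm $-1$. The odd simple root is $\alpha_0=\epsilon_m-\delta_1$. The *level* $|\gamma|$ is the coefficient of $\alpha_0$ in $\gamma$.

Here $q$ and $t$ give only two independent exponents, and the relations among twist eigenvalues are no longer trivial. We get around them by working on an extreme edge.

**Theorem 7.2.** Let $V$ be in Family (III$_0$). Unless $m=n=1$, $\mathrm{KNOT}(V)$ is #P-hard.

*Proof.* Exchanging the roles of $m$ and $n$ only changes the sign of the form, which does not affect the argument. So assume $n\ge2$.

The character of a Kac module is the character of its top times that of $\Lambda(\mathfrak g_{-1})$, where $\mathfrak g_{-1}$ is the span of the negative odd root vectors. The top of $V$ is one-dimensional. So the summands of $V^{\otimes N}$ correspond to those of the $\mathfrak{gl}_m\oplus\mathfrak{gl}_n$-module $\Lambda(\mathfrak g_{-1})^{\otimes(N-1)}$. If $H_N(\gamma)\neq0$, it follows that
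$$\gamma=\sum_iA_i\,\epsilon_{m+1-i}-\sum_jB_j\,\delta_j ,$$
where $A$ and $B$ are partitions of $|\gamma|$ with at most $m$ and $n$ parts, respectively. For $N=2$, skew Howe duality says that $B$ is the transpose of $A$, and that every $A$ in the $m\times n$ rectangle occurs once.

Let $\kappa(A)=\frac12\sum_iA_i(A_i-2i+1)$ be the sum of the contents of $A$. From $\langle\rho,\epsilon_{m+1-i}-\delta_j\rangle=i-j$ we get
$$\varphi(\gamma)=2\kappa(A)-2\kappa(B),\qquad t(\gamma)=t^{|\gamma|}.$$
Since $q$ and $t$ are independent, a signature determines the four numbers
$$|\gamma|,\qquad \varphi(\gamma),\qquad \sum_j|\eta_j|,\qquad \sum_j\varphi(\eta_j).$$

Let $\Gamma$ be generated by $\gamma_1=n\epsilon_m-\delta_1-\dots-\delta_n$. The element $e\gamma_1$ has $A=(en)$ and $B=(e^n)$, so $\Gamma_2=\{0,\gamma_1\}$. Consider a sector with the same signature as a saturated sector of total $e\gamma_1$.

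The function $\kappa$ is strictly increasing in the dominance order. Among partitions of $en$, the largest is $(en)$, and the smallest with at most $n$ parts is $(e^n)$. So $e\gamma_1$ is the unique maximizer of $\varphi$ at level $en$. This forces $\gamma=e\gamma_1$.

For a summand $\eta$ of $V\otimes V$, all $A_i\le n$, and so
$$\varphi(\eta)=4\kappa(A)\le2(n-1)|\eta| .$$
Equality holds only for $A=\emptyset$ and $A=(n)$. Our sector has $\sum_j|\eta_j|=en$ and $\sum_j\varphi(\eta_j)=2(n-1)en$. Hence every $\eta_j$ is $0$ or $\gamma_1$, and exactly $e$ of them are $\gamma_1$. Thus $\Gamma$ is isolated.

The vector $\gamma_1$ involves none of the simple roots $\epsilon_i-\epsilon_{i+1}$. So a summand $\eta\le\gamma_1$ of $V\otimes V$ has a one-row partition $A$. These summands have multiplicity one and distinct levels, which gives assumption 1 of Theorem 6.4. Finally, $b(\gamma_1,\gamma_1)=q^{2n(n-1)}\ne1$, so assumptions 2 and 3 hold as well. ∎

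Cabling extends this to the whole of Family (III), for links.

**Theorem 7.3.** Let $V$ be in Family (III). Unless $m=n=1$, $\mathrm{LINK}(V)$ is #P-hard.

*Proof.* Take the $k$-cable of a link, and insert $p$ full twists into the cable of each component. By (1), a product of twist eigenvalues has the form $t^{k\sum|\gamma|}q^{e}$, with one $\gamma$ for each component and $e$ an integer. Both exponents can be recovered from this product.

By Lemma 2.1 we can extract the terms with $\sum|\gamma|=0$ and, among them, those with the largest or the smallest $e$. Suppose the chosen extreme is attained by a single isomorphism class $W$ of summands of $V^{\otimes k}$, with multiplicity $a$. The extracted term is then $J_W$ times known nonzero factors: a framing factor, a ratio of modified dimensions, and a factor $a$ for each component. Hence $\mathrm{LINK}(W)\le\mathrm{LINK}(V)$.

Let the top of $V$ be $V'\boxtimes V''$ as a module over $\mathfrak{sl}_m\oplus\mathfrak{sl}_n$. The summands of level 0 have tops $V_{\mu'}\boxtimes V_{\mu''}\subseteq(V'\boxtimes V'')^{\otimes k}$. On such a summand, the exponent of $q$ is a constant plus $c'(\mu')-c''(\mu'')$, where $c'$ and $c''$ are the usual nonnegative Casimir values.

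By the Littlewood–Richardson rule, the $n$-th tensor power of a simple $\mathfrak{sl}_n$-module contains the trivial module. Take $k=n$ and the largest exponent. This selects a single class $W_1$, with $\mu'$ maximal and $\mu''=0$. Now start from $W_1$, take $k=m$, and take the smallest exponent. This selects a single class $W_2$, with $\mu'=\mu''=0$.

The parameter of $W_2$ is $t^{mn}$ times an integer power of $q$, so it is independent of $q$. Thus $W_2$ is in Family (III$_0$), and Theorem 7.2 applies. ∎

## 8 Dichotomy for Quantum Knot Polynomials

**Theorem 8.1.** Let $V$ belong to Family (I), (II) or (III$_0$). Then $\mathrm{KNOT}(V)$ is #P-hard, except in the following two cases:

1. Family (II) with $\mathfrak g=\mathfrak{sl}_2$ and $r=2$;
2. Family (III$_0$) with $m=n=1$.

In these cases $J_V$ is an evaluation of the Alexander polynomial, and it is computable in polynomial time. The same dichotomy holds for $\mathrm{LINK}(V)$ in Families (I), (II) and (III).

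*Proof.* Hardness is given by Theorems 5.2, 7.1, 7.2 and 7.3. The two exceptional invariants are the Alexander polynomial up to normalization [Mu, DIL], and this is the determinant of a matrix of polynomial size. When $m=n=1$ there are no even roots, so Families (III) and (III$_0$) coincide. ∎

*Remark.* Hardness at one point implies hardness of computing the whole polynomial. So Theorem 8.1 also classifies the polynomials themselves, including the ADO polynomials of orders 3 and 4 and Harper's invariant. In Families (II) and (III), the boundary is the bicharacter $b$. The problem is easy precisely when $b$ is trivial on the root lattice, which is the case of a free fermion.

We have not treated roots of unity in Family (I), or dependent parameters in Families (II) and (III). Outside Family (III$_0$), our result for superalgebras is for links only. The optimal bound of Theorem 5.3 is proved only for Family (I), because Section 6 twists all strands at once.
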